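\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,microtype}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cflat}{\mathbf{C}^{\flat}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\no}{\mathrm{no}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
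\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Prescribed lifts by ramified base change]
{Prescribed lifts of 2-dimensional representations by ramified base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emerton, Gee, Pan and Zhu have shown that a totally odd two-dimensional
mod~$p$ Galois representation of a totally real field which satisfies the
Taylor--Wiles hypotheses can be lifted to any chosen local components, in any
regular weight. We give a proof that uses no moduli stacks. Their role is taken
by a ramified base change and a calculation with $2\times2$ matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\refstepcounter{subsection}

Fix a prime~$p$, a totally real field~$F$, and a finite set~$\Sigma$ of finite
places of~$F$ which includes those dividing~$p$. Let $E/\Q_p$ be a sufficiently
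large finite extension, with integers~$\cO$, uniformizer~$\varpi$ and residue
field~$\F$. We are interested in the lifts of a continuous representation
\[
  \rhobar:\Gal_{F,\Sigma}\to\GL_2(\F).
\]
A global deformation problem~$\cS$ specifies a determinant~$\psi$ and, at each
$v\in\Sigma$, some irreducible components of a local lifting ring, which for
$v|p$ is potentially semistable of regular weight
(Definition~\ref{defn:problem}). Its universal deformation ring is
denoted~$R_{\cS}$. The purpose of this paper is to give a simpler proof of the
main theorem of Emerton--Gee--Pan--Zhu~\cite{EGPZ}.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Assume that $\rhobar$ satisfies the Taylor--Wiles hypotheses of
Definition~\textup{\ref{defn:TW}}, and let $\cS$ be a global deformation
problem with totally odd determinant. Then $R_{\cS}$ is finite over~$\cO$, and
its $\cO$-rank is positive. Thus $\rhobar$ has at least one characteristic-zero
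lift of type~$\cS$, and only finitely many up to isomorphism.
\end{thm}

The framework for results of this kind is due to
Khare--Wintenberger~\cite{KWa,KWb}. Galois cohomology gives
$\dim R_{\cS}\ge1$, so everything depends on showing that $R_{\cS}/\varpi$ is
finite. In parallel weight two this follows from potential modularity and
Kisin's patching arguments; see \cite{Kis07,Gee11,Sno}. The idea
of~\cite{EGPZ} is that, modulo~$\varpi$, a local condition of any weight is
set-theoretically contained in one of weight two. They deduce this from the
structure theory of the stack of \'etale $(\varphi,\Gamma)$-modules~\cite{EG}.

We also reduce to weight two, but we do so for a single curve in
$\Spec R_{\cS}/\varpi$, and over an extension of~$F$ which is very ramified
at~$p$. If $R_{\cS}/\varpi$ is infinite, such a curve gives a representation
$\rho:\Gal_{F,\Sigma}\to\GL_2(\F[[t]])$ with infinite image, and the image
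remains infinite over every finite extension of~$F$. Over a suitable $p$-adic
field~$K$ with uniformizer~$\pi$, the restriction of~$\rho$ to the Galois group
of $K_\infty=K(\pi^{1/p^\infty})$ is described by a Breuil--Kisin module, that
is, by Frobenius matrices over $\F[[t,u]]$. There are now three steps.
\begin{enumerate}
\item In characteristic~$p$, the inverse of Frobenius divides the height of a
Breuil--Kisin module by~$p$ and preserves its Galois representation. The
fractional powers of~$u$ which appear become integral over $K(\pi^{1/N})$. We
can therefore give the matrices the determinant required in weight two.
\item Such matrices lift to weight two matrices over $\cO[[t,u]]$, by column
operations. This produces a family of $p$-divisible groups.
\item A priori this family lifts~$\rho$ only over an infinite Kummer extension.
Grothendieck's monodromy argument shows that it does so over a finite one,
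because unipotent matrices in characteristic~$p$ have finite order.
\end{enumerate}
The last argument also shows that $\rho$ is potentially unramified away
from~$p$. So after base change $\rho$ is a point of a weight two, level one
deformation ring. That ring is finite, which is a contradiction.

\begin{rem}
The proof in~\cite{EGPZ} rests on the algebraicity of the stack of
$(\varphi,\Gamma)$-modules, the generic reducibility of its reduced substack,
its potentially semistable substacks and their versal rings, and
fixed-determinant versions of all these. We need none of them. Our local inputs
are Kisin's scheme of lattices of bounded height, which is part of the
construction of the rings in the statement of Theorem~\ref{thm:intro}, and the
classification of $p$-divisible groups by Breuil--Kisin modules, which already
underlies the weight two case.

We also need less of the weight two case. In~\cite{EGPZ} it is used for
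ordinary, non-ordinary and non-crystalline components at~$p$, and for all
components away from~$p$. Here it is used only for deformations which are
crystalline and non-ordinary at~$p$ and unramified elsewhere. On the other
hand, we do not recover the sharper local comparison of~\cite{EGPZ}, which
takes place over~$F_v$ itself.
\end{rem}

\begin{rem}
Several of the ideas below have earlier sources. Before~\cite{EGPZ}, finiteness
was deduced from a comparison of special fibres by Allen--Calegari~\cite{AC}
and Hu--Pa\v{s}k\=unas~\cite{HP}. Testing finiteness on representations over
$\F[[t]]$ goes back to de~Jong~\cite{dJ}; see also~\cite{KWa}. The closest
precedent for steps (1) and~(3) is the work of Caruso--Liu~\cite{CL}. They pass
to $K(\pi^{1/p^s})$ in order to bound ramification, and prove an effective
analogue of Proposition~\ref{prop:rigid} for torsion semistable representations
when $p>2$. The commutation relation that we use in step~(3) is the one
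underlying Caruso's $(\varphi,\tau)$-modules~\cite{Car}. The factorization in
step~(2) is an elementary form of the idea behind the splitting models of
Pappas--Rapoport~\cite{PR}.
\end{rem}

\section{Deformation rings}
\subsection{Definitions}

All representations are continuous. The cyclotomic character is
denoted~$\varepsilon$, and has Hodge--Tate weight~$1$.

\begin{defn}\label{defn:TW}
The \emph{Taylor--Wiles hypotheses} on~$\rhobar$ are the following.
\begin{itemize}
\item $\rhobar$ is totally odd, and is absolutely irreducible on
$\Gal_{F(\zeta_p)}$.
\item If $p=2$, its image is not solvable.
\item If $p=5$ and its projective image is isomorphic to $\PGL_2(\F_5)$, then
the field cut out by the projective representation does not contain~$\zeta_5$.
\end{itemize}
\end{defn}

Let $\psi:\Gal_{F,\Sigma}\to\cO^\times$ be a de Rham lift of $\det\rhobar$. For
a place~$v$, let $R_v^\psi$ be the universal ring for lifts of
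$\rhobar|_{\Gal_{F_v}}$ with determinant~$\psi$. Suppose that $v|p$, that
$E_v/F_v$ is a finite extension, and that $\lambda_v$ is a regular Hodge type,
i.e.\ a pair of distinct integers for each embedding
$F_v\to\overline{\Q}_p$. Kisin~\cite{Kis08} constructs an $\cO$-flat quotient
$R_v^{\lambda_v,E_v,\psi}$ of~$R_v^\psi$, whose characteristic-zero points are
the lifts that are semistable over~$E_v$ of Hodge type~$\lambda_v$.

\begin{defn}\label{defn:problem}
A \emph{global deformation problem}
$\cS=(\psi,\Sigma,\{\Rbar_v^\psi\}_{v\in\Sigma})$ is given by $\psi$
and~$\Sigma$ as above, together with $\cO$-flat quotients $\Rbar_v^\psi$
of~$R_v^\psi$. We require $\Rbar_v^\psi$ to be defined by a non-empty union of
irreducible components of $R_v^\psi[1/p]$ if $v\nmid p$, and of some
$R_v^{\lambda_v,E_v,\psi}[1/p]$ if $v|p$.

A lift of~$\rhobar$ to a representation of $\Gal_{F,\Sigma}$ has
\emph{type~$\cS$} if its determinant is~$\psi$ and its restriction to
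$\Gal_{F_v}$ is a point of $\Rbar_v^\psi$ for all $v\in\Sigma$. For absolutely
irreducible~$\rhobar$, the deformations of type~$\cS$ are represented by a
complete Noetherian local $\cO$-algebra~$R_{\cS}$.
\end{defn}

We will compare all of these local conditions at~$p$ with the following one.

\begin{defn}\label{defn:no}
Let $K/\Q_p$ and $E'/E$ be finite. A representation
$\Gal_K\to\GL_2(\cO_{E'})$ is \emph{non-ordinary} if it has
determinant~$\varepsilon$ and is the Tate module of a connected $p$-divisible
group over~$\cO_K$. For $v|p$, we write $R_v^{\no}$ for the quotient of the
universal lifting ring of $\rhobar|_{\Gal_{F_v}}$ by the ideal of elements
which vanish at every non-ordinary lift.
\end{defn}

Equivalently, a non-ordinary representation is crystalline with Hodge--Tate
weights $\{0,1\}$ and determinant~$\varepsilon$, and has no non-zero unramified
quotient after inverting~$p$. The condition is preserved by finite extensions
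of~$K$ and of~$E'$.

The next bound is standard.

\begin{prop}\label{prop:dim}
If $\rhobar$ satisfies the Taylor--Wiles hypotheses and $\psi$ is totally odd,
then $\dim R_{\cS}\ge1$.
\end{prop}

\begin{proof}
We first check that $H^0(\Gal_F,(\ad^0\rhobar)^*(1))=0$. For $p>2$ this is
Schur's lemma over $F(\zeta_p)$. For $p=2$, a non-zero invariant is represented
by a non-scalar matrix~$Z$ such that $gZg^{-1}-Z$ is scalar for all~$g$ in the
image of~$\rhobar$. Then $g\mapsto gZg^{-1}-Z$ is a homomorphism to~$\F$ with
abelian kernel, so the image would be solvable.

Let $S$ consist of $\Sigma$ and the infinite places. Given this vanishing, the
ring of deformations of determinant~$\psi$ framed at~$S$ has a presentation
over $\widehat\otimes_{v\in S}R_v^\psi$ with $n+|S|-1$ generators and $n$
relations, for some~$n$ (\cite[Prop.~4.1.5]{Kis07}; see also
\cite[\S4]{KWb}). The relative dimension of $\Rbar_v^\psi$ over~$\cO$ is~$3$
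for $v\nmid p$, and $3+[F_v:\Q_p]$ for $v|p$ (\cite[Thm.~3.3.4]{Kis08},
\cite[Thm.~A]{BG}). For $v|\infty$, the ring $R_v^\psi$ parametrizes matrices
of trace~$0$ and determinant~$-1$, so it is flat of relative dimension~$2$.
These relative dimensions add up to $3|S|$. Hence the framed version
of~$R_{\cS}$ has dimension at least $1+3|S|+(|S|-1)=4|S|$. It is a power series
ring over~$R_{\cS}$ in $4|S|-1$ variables, and the result follows.
\end{proof}

\section{Lifting characteristic \texorpdfstring{$p$}{p} families to weight two}

\subsection{Breuil--Kisin modules}\label{subsec:BK}

We begin by putting two known results into matrix form. Let $K/\Q_p$ be finite,
with ramification index~$e$ and residue field~$\kappa$ of order $q=p^f$. Choose
a uniformizer~$\pi$, with Eisenstein polynomial $P(u)\in W(\kappa)[u]$, and a
compatible system of roots $\pi^{1/n}$ for all $n\ge1$. Put
$K_\infty=\bigcup_nK(\pi^{1/p^n})$. Let $\Cflat$ be the tilt of the completion
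of~$\overline K$, and for $a\in\Q$ put $u^a=(\pi^{a/p^n})_{n\ge0}\in\Cflat$. We
embed $\gS=W(\kappa)[[u]]$ in $W(\Cflat)$ using the Teichm\"uller lift of~$u$.

If $B$ is a complete Noetherian local $\Z_p$-algebra with finite residue field,
set
\[
 \gS_B=(W(\kappa)\otimes_{\Z_p}B)[[u]],\qquad
 \Lambda_B=\varprojlim_n W(\Cflat)\otimes_{\Z_p}B/\m_B^n .
\]
The ring $\Lambda_B$ has commuting $B$-linear actions of~$\Gal_K$ and of a
\emph{bijective} Frobenius~$\varphi$. Its subring $\gS_B$ is $\varphi$-stable,
and is fixed by $\Gal_{K_\infty}$. We say that $X\in M_2(\gS_B)$ has
\emph{finite height} if $\det X$ divides a power of~$P$, and we then put
\[
 T(X)=\{y\in\Lambda_B^2:\varphi(y)=Xy\}.
\]
By Fontaine's theory of \'etale $\varphi$-modules (\cite[A.1.2]{Fon},
\cite[Lem.~1.2.7]{Kis09a}), this is a free $B$-module of rank two with a
continuous action of $\Gal_{K_\infty}$. Its formation commutes with change
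of~$B$, and $\bigwedge^2T(X)=T(\det X)$, with the same definition in rank one.

By an \emph{extension of scalars} we mean replacing $\F[[t]]$ by the ring of
integers $\F'[[t']]$ of a finite extension of $\F((t))$, and $\cO$ by a finite
extension with residue field~$\F'$. We then drop the primes from the notation.

\begin{prop}[Kisin]\label{prop:height}
Let $R$ be a $\Z_p$-flat complete Noetherian local ring with finite residue
field. Let $r_R:\Gal_K\to\GL_2(R)$ be semistable at all closed points of
$\Spec R[1/p]$, with bounded Hodge--Tate weights, and let $r$ be its
specialization along a local homomorphism $R\to\F[[t]]$. After an extension of
scalars, $r|_{\Gal_{K_\infty}}\cong T(X)$ for some $X\in M_2(\gS_{\F[[t]]})$ of
finite height.
\end{prop}

\begin{proof}
Twisting by a power of $\varepsilon^{p-1}$ does not change~$r$, so we may
assume that the weights lie in $[0,h]$. By \cite[(1.3), (1.5.1)]{Kis08}, there
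is a projective $R$-scheme~$\mathcal L$ with the following property. For an
$R$-algebra~$B$ of finite cardinality in which $\m_R$ is nilpotent,
$\mathcal L(B)$ is the set of projective $\varphi$-stable $\gS_B$-lattices in
the \'etale $\varphi$-module of the dual of $r_R\otimes_RB$ for which $P^h$
kills the cokernel of the linearized Frobenius. Semistable representations with
weights in $[0,h]$ have height at most~$h$ \cite[\S2.1]{Kis06}, so by
\cite[(1.6.4)]{Kis08} the image of~$\mathcal L$ contains the closed points of
$\Spec R[1/p]$. These are dense in $\Spec R$, and so
$\mathcal L\to\Spec R$ is surjective.

It follows that $\Spec\F((t))\to\Spec R$ lifts to~$\mathcal L$ after an
extension of scalars. By properness the lift extends to $\Spec\F[[t]]$.
Reducing modulo the powers of~$t$ gives a compatible system of free lattices of
rank two. Choose a basis $m_1,m_2$ of their inverse limit, and write
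$\varphi(m_i)=\sum_jX_{ij}m_j$. Then $\det X$ divides $P^{2h}$, and pairing
with $m_1,m_2$ identifies $r|_{\Gal_{K_\infty}}$ with~$T(X)$.
\end{proof}

The second result is the classification of $p$-divisible groups
(\cite[Thm.~2.2.7]{Kis06} for $p>2$, and \cite{Kim} for $p=2$). It provides an
anti-equivalence $G\mapsto\gM(G)$ from $p$-divisible groups over~$\cO_K$ to
finite free $\gS$-modules~$\gM$ equipped with a map $\varphi^*\gM\to\gM$ whose
cokernel is killed by~$P$, and a natural $\Gal_{K_\infty}$-isomorphism
$T_pG\cong\Hom_{\gS,\varphi}(\gM(G),W(\Cflat))$. For \'etale~$G$ the map
$\varphi^*\gM\to\gM$ is bijective, and for $\mu_{p^\infty}$ it is $P$ times a
unit.

\begin{prop}\label{prop:BT}
Suppose that $X\in M_2(\gS_{\cO[[t]]})$ has entries in the Jacobson radical,
and that $\det X$ is $P$ times a unit. Then the action of $\Gal_{K_\infty}$ on
$T(X)$ extends to an $\cO[[t]]$-linear action of $\Gal_K$ such that:
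\begin{enumerate}
\item for each $x\in\varpi\cO$, the specialization at $t=x$ is the Tate module
of a connected $p$-divisible group;
\item the determinant is the product of $\varepsilon$ and an unramified
character.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be the quotient of $\cO[[t]]$ by a non-constant distinguished
polynomial, so that $B$ is finite and flat over~$\Z_p$, and let $X_B$ be the
image of~$X$. Put $\gM=\Hom_{\gS}(\gS_B^2,\gS)$, and let $\varphi^*\gM\to\gM$
be dual to $X_B:\gS_B^2\to\gS_B^2=\varphi^*\gS_B^2$. The cokernel is killed
by~$P$, and $\Hom_{\gS,\varphi}(\gM,W(\Cflat))=T(X_B)$. So $T(X_B)$ is the Tate
module of a $p$-divisible group with an action of~$B$, functorially in~$B$.
Frobenius is topologically nilpotent on~$\gM$, by the assumption on the entries
of~$X$. Hence $\gM$ receives no non-zero map from the module of an \'etale
group, and our group is connected. The inverse limit of the rings~$B$ is
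$\cO[[t]]$, so we obtain a continuous action of $\Gal_K$ on
$T(X)=\varprojlim T(X_B)$ satisfying~(1).

On $\Gal_{K_\infty}$ the determinant is $T(\det X)$, which is $\varepsilon\eta$
for an unramified character~$\eta$. We may regard $\eta$ as an unramified
character of~$\Gal_K$, since $K_\infty/K$ is totally ramified. Restriction to
$\Gal_{K_\infty}$ is fully faithful on crystalline representations
\cite[Cor.~2.1.14]{Kis06}, so the determinant agrees with $\varepsilon\eta$ on
$\Gal_K$ at each specialization $t=x$. This gives~(2), because a non-zero
element of $\cO[[t]]$ has only finitely many zeros in~$\varpi\cO$.
\end{proof}

\subsection{Monodromy in characteristic \texorpdfstring{$p$}{p}}

In characteristic~$p$, Grothendieck's argument \cite[Appendix]{ST} takes the
following form.

\begin{lem}\label{lem:groth}
An invertible matrix over a field of characteristic~$p$ which is conjugate to
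its $m$th power, for some integer $m>1$, has finite order.
\end{lem}

\begin{proof}
The eigenvalues are permuted by $x\mapsto x^m$, so they are roots of unity.
Some power of the matrix is therefore unipotent, and so has $p$-power order.
\end{proof}

\begin{prop}\label{prop:rigid}
If two representations $r_1,r_2:\Gal_K\to\GL_2(\F[[t]])$ agree on
$\Gal_{K_\infty}$, then they agree on an open subgroup of~$\Gal_K$.
\end{prop}

\begin{proof}
Put $\widehat K=K_\infty(\mu_{p^\infty})$, a Galois extension of~$K$, and let
$\Delta=\Gal(\widehat K/K(\mu_{p^\infty}))$. The map
$\delta\mapsto\delta(u)/u$ identifies $\Delta$ with a closed subgroup
of~$\Z_p(1)$; let $\tau$ be a topological generator. As $\varepsilon(\Gal_K)$
is open in~$\Z_p^\times$, there is a $g\in\Gal_K$ for which $m=\varepsilon(g)$
is an integer greater than~$1$. Then $g\tau g^{-1}=\tau^m$.

We claim that $\Delta\ne1$. Otherwise each $\pi_n=\pi^{1/p^n}$ lies in an
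abelian extension of~$K$. If $\gamma\in\Gal_K$ and $\gamma(\pi_n)=\zeta\pi_n$,
we then have $\gamma g(\pi_n)=g\gamma(\pi_n)=\zeta^mg(\pi_n)$. So
$g(\pi_n)/\pi_n^m$ lies in~$K$. But its valuation is $(1-m)/p^n$ times that
of~$\pi$, which is impossible for large~$n$.

Let $\Gal_K$ act on $M_2(\F((t)))$ by
$\gamma\cdot Z=r_1(\gamma)Zr_2(\gamma)^{-1}$. We must show that the identity
matrix has open stabilizer. It lies in the space~$V$ of
$\Gal_{\widehat K}$-invariants, on which $\Gal(\widehat K/K)$ acts. By
Lemma~\ref{lem:groth}, $\tau$ has finite order on~$V$, so an open subgroup
$\Delta'\subset\Delta$ acts trivially on~$V$. By the claim,
$\Delta'=p^s\Z_p(1)$ for some~$s$. Now if $\gamma\in\Gal(\widehat K/K)$
fixes~$\pi_s$, then $\gamma(u)=\delta(u)$ for some $\delta\in\Delta'$, and so
$\delta^{-1}\gamma$ fixes~$K_\infty$. Both $\delta$ and $\delta^{-1}\gamma$ fix
the identity matrix, and therefore so does~$\gamma$.
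\end{proof}

\subsection{Rescaling and lifting}

\begin{lem}\label{lem:lift}
Let $x_1,\dots,x_n\in\varpi\cO$. If $Y\in M_2(\F[[t,u]])$ has determinant $u^n$
times a unit, then $Y$ has a lift $\widetilde Y\in M_2(\cO[[t,u]])$ whose
determinant is $\prod_j(u-x_j)$ times a unit.
\end{lem}

\begin{proof}
If $n=0$, any lift will do. If $n>0$, then $Y(t,0)$ is a singular matrix over
the discrete valuation ring $\F[[t]]$. It therefore kills a primitive vector,
which is the first column of some $g\in\GL_2(\F[[t]])$. So
$Yg=Y_1\diag(u,1)$, where $Y_1\in M_2(\F[[t,u]])$ has determinant $u^{n-1}$
times a unit. Lift $Y_1$ by induction, lift $g$ arbitrarily, and take
$\widetilde Y=\widetilde Y_1\diag(u-x_n,1)\,\widetilde g^{-1}$.
\end{proof}

A \emph{non-ordinary family} is a representation $\Gal_K\to\GL_2(\cO[[t]])$
whose specialization at $t=x$ is non-ordinary for infinitely many
$x\in\varpi\cO$. This property is preserved by conjugation, and by finite
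extensions of~$K$ and of~$\cO$. We can now prove our local result.

\begin{thm}\label{thm:local}
Let $r:\Gal_K\to\GL_2(\F[[t]])$ have determinant of finite order, and suppose
that $r|_{\Gal_{K_\infty}}\cong T(X)$ with $X$ of finite height. After
enlarging~$\cO$, there is a finite extension $L/K$ such that $r|_{\Gal_L}$ is
the reduction modulo~$\varpi$ of a non-ordinary family.
\end{thm}

\begin{proof}
\emph{Step 1: rescaling.} We may assume that $\kappa$ embeds in~$\F$. Then
\[
 \gS_{\F[[t]]}=\prod_{i\in\Z/f\Z}\F[[t,u]],\qquad
 \varphi(z)_i=z_{i-1}(t,u^p).
\]
Write $X=(X_i)_i$. Since $P=u^e$ in this ring, $\det X_i$ is $u^{d_i}$ times a
unit, for some $d_i\ge0$. Choose $s\ge0$ so large that the rational numbers
\[
 a_i=\tfrac12\,(e-d_i/q^s)
\]
are all positive. The linear system $pc_{i-1}-c_i=a_i$ has determinant
$\pm(q-1)$, so it has a solution with $c_i\in\Q$. The element
$c=(u^{c_i})_i\in\Lambda_{\F[[t]]}^\times$ then satisfies
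$\varphi(c)/c=(u^{a_i})_i$.

Let $N\ge1$ be a common denominator of $1/q^s$ and the~$c_i$, and hence also of
the~$a_i$. The field $K'=K(\pi^{1/N})$ has residue field~$\kappa$, ramification
index $e'=eN$ and uniformizer $\pi'=\pi^{1/N}$. Apply \S\ref{subsec:BK}
to~$K'$, using the roots of~$\pi'$ already chosen, and mark the resulting
objects with a prime. Thus $u'=u^{1/N}$ and $K'_\infty\supset K_\infty$, while
the rings $\Lambda_B$ are unchanged. Put
\[
 X'=\frac{\varphi(c)}{c}\,\varphi^{-fs}(X),\qquad\text{so that}\qquad
 X'_i=u^{a_i}X_i(t,u^{1/q^s}).
\]
The entries of $X'_i$ lie in $u'\F[[t,u']]$, and up to a unit its determinant
is
\[
 u^{2a_i+d_i/q^s}=u^e=(u')^{e'}.
\]
The map $y\mapsto c\,\varphi^{-fs}(y)$ is an $\F[[t]]$-linear bijection from
$T(X)$ to $T(X')$. It commutes with $\Gal_{K'_\infty}$, because this group
fixes~$c$. Hence $r|_{\Gal_{K'_\infty}}\cong T(X')$.

\emph{Step 2: lifting.} Enlarge $E$ to contain all conjugates of~$K'$. Then
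$\gS'_{\cO[[t]]}=\prod_i\cO[[t,u']]$, and each component of the Eisenstein
polynomial~$P'$ is a product of $e'$ factors $u'-x$ with $x\in\varpi\cO$.
Applying Lemma~\ref{lem:lift} to each~$X'_i$, we lift $X'$ to a matrix
$\widetilde X\in M_2(\gS'_{\cO[[t]]})$ whose determinant is $P'$ times a unit.
Its entries lie in the ideal $(\varpi,u')$, so Proposition~\ref{prop:BT}
applies to it. Since $T(\widetilde X)/\varpi=T(X')$, a suitable basis of
$T(\widetilde X)$ gives a representation
$\widetilde r:\Gal_{K'}\to\GL_2(\cO[[t]])$ whose reduction modulo~$\varpi$
agrees with~$r$ on $\Gal_{K'_\infty}$. Its specializations are Tate modules of
connected $p$-divisible groups, and $\det\widetilde r=\varepsilon\eta$ with
$\eta$ unramified.

\emph{Step 3: descent to a finite extension.} By Proposition~\ref{prop:rigid},
$\widetilde r$ lifts~$r$ on $\Gal_{L_0}$ for some finite extension $L_0/K'$. As
$\det r$ has finite order, we may enlarge $L_0$ so that
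$\eta\equiv1\pmod\varpi$ on $\Gal_{L_0}$. Let $L/L_0$ be the unramified
quadratic extension, and let $\theta$ be the unramified character of $\Gal_L$
with $\theta(\mathrm{Frob}_L)=\eta(\mathrm{Frob}_{L_0})$. Then
$\theta^2=\eta|_{\Gal_L}$ and $\theta\equiv1\pmod\varpi$. So
$\widetilde r|_{\Gal_L}\otimes\theta^{-1}$ lifts $r|_{\Gal_L}$ and has
determinant~$\varepsilon$. Unramified twists preserve the class of Tate modules
of connected $p$-divisible groups, so this is a non-ordinary family.
\end{proof}

\section{Finiteness of global deformation rings}

\subsection{The non-ordinary ring of level one}

Let $F'/F$ be a finite totally real extension over which $\rhobar$ is
absolutely irreducible and unramified at the finite places not dividing~$p$.
Given a lift $\psi'$ of $\det\rhobar|_{\Gal_{F'}}$, let $R^{\no}_{F',\psi'}$
represent the deformations of $\rhobar|_{\Gal_{F'}}$ which have
determinant~$\psi'$, are unramified at the finite places not dividing~$p$, and
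are points of $R_w^{\no}$ for all $w|p$. The following known case of finiteness
is our only automorphic input.

\begin{prop}\label{prop:weight-two}
Assume the Taylor--Wiles hypotheses. After enlarging~$\cO$, there exist $F'$
and~$\psi'$ as above for which $R^{\no}_{F',\psi'}$ is finite over~$\cO$.
\end{prop}

\begin{proof}
This is a combination of three standard results; for odd~$p$ they are assembled
in \cite[Thm.~6.1.1]{Sno} (see also \cite[Prop.~3.1.5]{Gee11}). We state them
separately in order to cover all primes. Below, $\mathbf f$ is a cuspidal
Hilbert eigenform of parallel weight two, and $r_{\mathbf f}$ is its $p$-adic
Galois representation.

\begin{enumerate}[wide,label=(\roman*)]
\item \emph{Potential modularity.} There is a totally real $F'/F$, linearly
disjoint from any given finite extension, and an $\mathbf f$ over~$F'$, such
that $r_{\mathbf f}$ lifts $\rhobar|_{\Gal_{F'}}$ and becomes non-ordinary over
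a finite extension of~$F'_w$ for each $w|p$. For $p>2$ this is
\cite[Thm.~5.1.1]{Sno}; we return to $p=2$ below. We choose $F'$ so that the
Taylor--Wiles hypotheses still hold.

\item \emph{Base change and level lowering.} After a further solvable totally
real extension preserving these hypotheses, and after replacing $\mathbf f$ by
a congruent form, we may assume that $[F':\Q]$ is even, that $\mathbf f$ has
level one, and that at each $w|p$ the representation $\rhobar$ is trivial and
$r_{\mathbf f}$ is non-ordinary. This is the method of
Skinner--Wiles~\cite{SW}, in the form given in \cite[\S3.5]{Kis09a} for $p>2$
and \cite[\S3.3]{Kis09b} for $p=2$.

\item \emph{Patching.} In the situation of~(ii), the ring $R^{\no}_{F',\psi'}$
with $\psi'=\det r_{\mathbf f}$ is finite over~$\cO$. For $p>2$ this is the
finiteness assertion of \cite[Prop.~3.3.1]{Kis09a}, as applied in the proof of
\cite[Thm.~3.4.11]{Kis09a}; the rings $R_w^{\no}$ are domains by
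\cite[Cor.~2.5.16]{Kis09a} and~\cite{Gee06}. (For $p=5$, the hypothesis in the
published version of~\cite{Kis09a} is that of Definition~\ref{defn:TW}, which
is slightly weaker than the one in \cite{Sno,Gee11}.) For $p=2$ it is given by
the patching argument of \cite[Prop.~9.3]{KWb}, which is applied to connected
Barsotti--Tate deformations over arbitrary $2$-adic fields in
\cite[\S3.2]{Kis09b}. In both cases the patched ring acts faithfully on a
module which is finite over the ring of diamond and framing variables, and
finiteness over~$\cO$ follows on setting these variables to zero, as in the
proof of \cite[Thm.~10.1]{KWb}.
\end{enumerate}

Finally, we recall Taylor's argument for~(i) in the case $p=2$ (compare
\cite[Prop.~6.7]{Tho}). After a twist of odd order, $\det\rhobar=1$. Choose a
totally real field~$M$ in which $2$ is inert with residue field~$\F$. Let $C$
be the CM elliptic curve $y^2=x^3+1$. Choose a prime $\ell>5$, unramified
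in~$M$ and congruent to~$2$ modulo~$3$, such that $C[\ell]$ is absolutely
irreducible over $F(\zeta_\ell)$. Polarized Hilbert--Blumenthal abelian
varieties~$A$ for~$\cO_M$, with symplectic isomorphisms $A[2]\cong\rhobar$ and
$A[\ell]\cong C[\ell]\otimes\cO_M$, are classified by a smooth geometrically
connected $F$-variety~$Y$ (see \cite[\S1]{Tay}).

At a real place~$v$, the variety $Y$ has a point $C_v\otimes\cO_M$, where $C_v$
is a real elliptic curve with two components if $\rhobar|_{\Gal_{F_v}}$ is
trivial, and one otherwise. At a place $v|2\ell$, the locus in
$Y(\overline F_v)$ of good supersingular reduction is open and Galois stable,
and contains a point with $A=C\otimes\cO_M$. By Moret-Bailly's theorem
\cite[Prop.~2.1]{HSBT}, $Y$ has a point~$A$ lying in these loci and defined
over a totally real field~$F'$, which we may take linearly disjoint from the
compositum of $F(C[\ell])$ and the given extension. For a prime $\lambda|\ell$
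of~$M$, the representation $T_\lambda A$ is potentially Barsotti--Tate and not
potentially ordinary at each place above~$\ell$. Its reduction comes from a CM
form of parallel weight two and is absolutely irreducible over
$F'(\zeta_\ell)$. It is therefore modular, by the main theorem of~\cite{Gee06},
and the corresponding eigenform satisfies~(i).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume that $\rhobar$ satisfies the Taylor--Wiles hypotheses, and let $\cS$ be
a global deformation problem whose determinant~$\psi$ is totally odd. Then
$R_{\cS}$ is finite over~$\cO$, and its $\cO$-rank is positive. Thus $\rhobar$
has at least one lift of type~$\cS$ to $\overline{\Z}_p$, and only finitely
many up to isomorphism.
\end{thm}

\begin{proof}
Suppose that $R_{\cS}$ is not finite over~$\cO$. Then $R_{\cS}/\varpi$ has
positive dimension, so it has a quotient~$A$ which is a one-dimensional domain.
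The normalization of~$A$ is $k[[t]]$ for some finite extension $k/\F$, and we
obtain a lift $\rho:\Gal_{F,\Sigma}\to\GL_2(k[[t]])$ of~$\rhobar$ with
$\det\rho=\det\rhobar$. The image of~$\rho$ is infinite. Indeed, its traces
would otherwise be algebraic over~$\F_p$, and so lie in~$k$; as $R_{\cS}$ is
topologically generated over~$\cO$ by traces \cite[\S1.8]{Maz}, this would
force $A\subset k$. Enlarging~$\cO$, we may write $k=\F$. Further extensions of
scalars do not change the image of~$\rho$.

For each $v\in\Sigma$ we choose a finite Galois extension $L_v/F_v$, as
follows.
\begin{itemize}[wide]
\item Suppose that $v\nmid p$. Over a finite extension of~$F_v$ which
trivializes~$\rhobar$, the image of~$\rho$ is pro-$p$, so inertia acts through
its quotient~$\Z_p(1)$. Frobenius conjugates a generator of this quotient to
its $m$th power, where $m$ is the order of the residue field. So inertia has
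finite image, by Lemma~\ref{lem:groth}. Choose $L_v$ so that
$\rho|_{\Gal_{L_v}}$ is unramified.
\item Suppose that $v|p$. Then $\rho|_{\Gal_{F_v}}$ is a point of
$R_v^{\lambda_v,E_v,\psi}$. Apply Proposition~\ref{prop:height} to this ring,
with $K=E_v$, making one extension of scalars that serves for all $v|p$. By
Theorem~\ref{thm:local}, we may choose $L_v$ so that $\rho|_{\Gal_{L_v}}$ lifts
to a non-ordinary family.
\end{itemize}
By \cite[Lem.~4.1.2]{CHT}, there is a finite totally real extension $F_1/F$,
linearly disjoint from $\overline F^{\ker\rhobar}(\zeta_p)$, whose completions
above each $v\in\Sigma$ are isomorphic to~$L_v$. The Taylor--Wiles hypotheses
hold over~$F_1$, so Proposition~\ref{prop:weight-two} gives a finite extension
$F'/F_1$ and a character~$\psi'$ such that $R^{\no}_{F',\psi'}$ is finite
over~$\cO$.

The representation $\rho|_{\Gal_{F'}}$ is unramified at the finite places not
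dividing~$p$, and its determinant is the reduction of~$\psi'$. For $w|p$, its
restriction to $\Gal_{F'_w}$ lifts to a non-ordinary family, which is
classified by a map from the universal lifting ring to $\cO[[t]]$. An element
of the ideal defining $R_w^{\no}$ is sent to a power series with infinitely
many zeros in~$\varpi\cO$, hence to zero. So $\rho|_{\Gal_{F'_w}}$ is a point
of~$R_w^{\no}$. It follows that $\rho|_{\Gal_{F'}}$ is classified by a
homomorphism
\[
 R^{\no}_{F',\psi'}/\varpi\to\F[[t]].
\]
The source is a finite ring, so $\rho(\Gal_{F'})$ is finite. This is a
contradiction, because $\Gal_{F'}$ has finite index in~$\Gal_F$.

Thus $R_{\cS}$ is finite over~$\cO$. By Proposition~\ref{prop:dim} it is not
Artinian, so $R_{\cS}[1/p]$ is a non-zero finite $E$-algebra. Its
$\overline{\Q}_p$-points are the isomorphism classes of lifts of type~$\cS$,
which gives the last assertion.
\end{proof}

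\end{document}
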